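\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\B}{\mathscr B}
\newcommand{\cH}{\mathscr H}
\newcommand{\cS}{\mathscr S}
\newcommand{\cT}{\mathscr T}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\ugr}{_{{\rm unif}\text{-}\ga}}

\begin{document}

\title[The $\ga$--multiplier problem and Kwapie\'n's problem]
{The $\ga$--multiplier problem and Kwapie\'n's decomposition problem}
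\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We settle two problems on Gaussian sums in Banach spaces. The first asks whether pointwise multipliers with $\ga$--bounded range in $\B(E,F)$ preserve $\ga$--radonification. We prove that they all do if and only if the underlying measure is purely atomic or $F$ contains no copy of $c_0$. When $F$ contains $c_0$, a concave modulus of continuity $\om$ on $[0,1]$ restores the conclusion if and only if
$$\int_0^1 \om(t)\,t^{-3/2}\,dt<\infty .$$
The second problem, due to Kwapie\'n, asks whether a Rademacher sum can be split, inside the given space, into a Gaussian part and an unconditional part of comparable size. The answer is negative, and the best constant for $n$ terms is of order $\sqrt{\log n}$. Convergent series split in all closed subspaces of $F$ if and only if $F$ has finite cotype. Splitting also fails for the operator norm of random matrices with independent entries.
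\end{abstract}

\maketitle

\section{Introduction}

Many Hilbert space arguments survive in Banach spaces once sums of squares are replaced by Gaussian or Rademacher sums. Uniformly bounded families then become $\ga$--bounded families, and Hilbert--Schmidt operators become $\ga$--radonifying operators. These notions underlie the theory of square functions \cite{KW,KLW} and stochastic integration in Banach spaces \cite{NW}; systematic accounts are given in \cite{HNVW,N}. We consider two questions about them which have positive answers in spaces of finite cotype and have remained open in general.

The first concerns the multiplier theorem of Kalton and Weis \cite{KW}. If $M:S\to\B(E,F)$ is strongly measurable and has $\ga$--bounded range, then multiplication by $M$ defines a bounded operator
$$\widetilde M:\ga(L^2(S;\cH),E)\to\ga_\infty(L^2(S;\cH),F)$$
from the $\ga$--radonifying to the $\ga$--summing operators. The \emph{$\ga$--multiplier problem} asks whether $\widetilde M$ always takes values in $\ga(L^2(S;\cH),F)$. It is recorded as open, already for $S=(0,1)$ and $\cH=\R$, in van Neerven's survey \cite[Section 5]{N}; see also \cite[Section 9.5]{HNVW}. The distinction matters because $\ga$--radonification is the exact condition for stochastic integrability. A positive answer is known when $F$ does not contain $c_0$.

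The second question is due to Kwapie\'n; see the final section of \cite{BL}, and \cite{T}. It asks whether vectors $x_1,\dots,x_n$ in a Banach space $F$ can always be written as $x_i=v_i+w_i$, with $v_i,w_i\in F$, in such a way that
$$\E\Big\|\sum_i\ga_iv_i\Big\|+\max_{\eta_i=\pm1}\Big\|\sum_i\eta_iw_i\Big\|\le L\,\E\Big\|\sum_ir_ix_i\Big\|$$
with a universal constant $L$. Here $(\ga_i)$ is a Gaussian and $(r_i)$ a Rademacher sequence. If $F$ has finite cotype one may take $w_i=0$, with $L$ depending on $F$ \cite{MP}. For $F=\ell^\infty$ the assertion is the Bernoulli theorem of Bednorz and Lata{\l}a \cite{BL}.

In this paper both questions are answered in the negative. We know of no earlier solution to either. The first is related to the idea of Haak and van Neerven \cite{HN} to control a Gaussian sum uniformly over all ways of assigning members of a family to its terms. They showed that the $\ga$--bounded sets are exactly the multipliers of the resulting \emph{uniformly $\ga$--radonifying} families, which is the discrete case of the first problem. In Section~\ref{sec:families} we prove that this uniform control passes to infinite products in $c_0$--sums.

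In Section~\ref{sec:multipliers} we integrate over such a product and obtain the operator of Linde and Pietsch \cite{LP}, which is not $\ga$--radonifying. This gives a short counterexample, and with it the exact list of measures and spaces for which the $\ga$--multiplier problem has a positive answer. In Section~\ref{sec:smooth} a finer product identifies the smoothness needed in the remaining cases. As an application we obtain a $\ga$--bounded evolution family without stochastic convolutions.

Kwapie\'n's problem is treated in Section~\ref{sec:kwapien}. Sampling the first product at the columns of a Walsh matrix gives a counterexample of the largest possible order. A separate estimate then shows that the decomposition fails in the space of compact operators on $\ell^2$.

\section{Uniformly $\ga$--radonifying families of rank one operators}\label{sec:families}

All spaces are real. We write $(\ga_k)$ for independent standard Gaussian variables, $(r_k)$ for independent uniform signs, and
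$$\la_n:=\sqrt{\log(n+2)},\qquad n\ge1 .$$
An operator $T$ from a Hilbert space $\cH$ to a Banach space $F$ is \emph{$\ga$--summing} if
$$\|T\|_{\ga_\infty(\cH,F)}^2:=\sup\,\E\Big\|\sum_k\ga_kTg_k\Big\|^2<\infty,$$
where the supremum runs over the finite orthonormal systems $(g_k)$. The closure of the finite rank operators in this norm is the space $\ga(\cH,F)$ of \emph{$\ga$--radonifying} operators. For such an operator, $\sum_k\ga_kTg_k$ converges in $L^2(\Omega;F)$ and almost surely, for every orthonormal sequence $(g_k)$. If $F$ contains no copy of $c_0$, then $\ga_\infty(\cH,F)=\ga(\cH,F)$ by the theorem of Hoffmann-J{\o}rgensen and Kwapie\'n. Proofs can be found in \cite{HNVW,N}.

A set $\cS\subseteq\B(E,F)$ is \emph{$\ga$--bounded} if
$$\E\Big\|\sum_k\ga_kS_kx_k\Big\|^2\le C^2\,\E\Big\|\sum_k\ga_kx_k\Big\|^2$$
for all finite choices of $S_k\in\cS$ and $x_k\in E$. The least such $C$ is denoted by $\ga(\cS)$.

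Let $H$ be a separable infinite-dimensional Hilbert space. Following \cite{HN}, we call $\cT\subseteq\B(H,F)$ \emph{uniformly $\ga$--radonifying} if $\sum_k\ga_kT_kh_k$ converges in $L^2(\Omega;F)$ whenever $(h_k)$ is an orthonormal basis of $H$ and $T_k\in\cT$. By \cite[Theorem 2.10]{HN} the $L^2$--norms of these sums then have a finite supremum $\|\cT\|\ugr$.

For $K\subseteq F$ let $[K]\in[0,\infty]$ be the least constant such that
\begin{equation}\label{eq:K}
\E\Big\|\sum_k\ga_ka_ky_k\Big\|^2\le[K]^2\sum_ka_k^2
\end{equation}
for all finite choices of $y_k\in K$ and $a_k\in\R$. This is a type $2$ condition, of the kind used by Zinn \cite{Z} for the central limit theorem.

\begin{proposition}\label{prop:rankone}
Let $K\subseteq F$, and let $h\in H$ and $x^*\in E^*$ have norm one.
\begin{enumerate}
\item[(a)] The family $\cT_K:=\{h\otimes y:\ y\in K\}$ is uniformly $\ga$--radonifying if and only if $[K]<\infty$, and then $\|\cT_K\|\ugr=[K]$.
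\item[(b)] If $[K]<\infty$, then $\cS_K:=\{x^*\otimes y:\ y\in K\}\subseteq\B(E,F)$ is $\ga$--bounded, with $\ga(\cS_K)\le[K]$.
\end{enumerate}
\end{proposition}

\begin{proof}
The sums attached to $\cT_K$ are $\sum_k\ga_k(h_k,h)y_k$. As the basis varies, $((h_k,h))_{k\ge1}$ runs through the unit sphere of $\ell^2$. Hence \eqref{eq:K} gives their convergence, by the Cauchy criterion, together with the bound $[K]$. The converse follows from the finiteness of $\|\cT_K\|\ugr$. For (b), apply \eqref{eq:K} with $a_k=\lb x_k,x^*\rb$ and note that $\sum_k\lb x_k,x^*\rb^2\le\E\|\sum_k\ga_kx_k\|^2$.
\end{proof}

For Banach spaces $F_n$, let $c_0(F_n)$ be the space of sequences $(y_n)$ with $y_n\in F_n$ and $\|y_n\|\to0$, with the supremum norm.

\begin{theorem}[Products]\label{thm:product}
Let $K_n\subseteq F_n$ satisfy $[K_n]\le C$ and $\sup_{y\in K_n}\|y\|\le D/\la_n$ for all $n\ge1$, where $D>0$. Then $K:=\prod_nK_n\subseteq c_0(F_n)$ satisfies
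$$[K]\le C+C_0D,$$
where $C_0$ is a universal constant. In particular $\cT_K$ is uniformly $\ga$--radonifying.
\end{theorem}

\begin{proof}
Let $G=\sum_k\ga_ka_ky_k$ be a finite sum with $y_k\in K$ and $\sum_ka_k^2=1$, and let $G_n$ be its $n$--th component. Then $\E\|G_n\|\le C$. By the Cauchy--Schwarz inequality, $\|G_n\|$ is a Lipschitz function of $(\ga_k)$ with constant at most $D/\la_n$. Gaussian concentration \cite[Theorem 5.6]{BLM} gives
$$\P(\|G_n\|>C+Dt)\le e^{-t^2\la_n^2/2}=(n+2)^{-t^2/2},\qquad t>0 .$$
For $t\ge2$ we sum over $n$ and obtain
$$\P(\|G\|>C+Dt)\le3^{2-t^2/2}\sum_{n\ge1}(n+2)^{-2}\le3^{2-t^2/2}.$$
Thus the $L^2$--norm of $(\|G\|-C)_+/D$ is bounded by a universal constant.
\end{proof}

The following two examples supply the families that we need.

\begin{example}\label{ex:cube}
Taking $F_n=\R$ and $C=D=1$, we find that the compact cube
$$Q:=\{y\in c_0:\ |y_n|\le1/\la_n\text{ for all }n\ge1\}$$
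satisfies $[Q]\le1+C_0$.
\end{example}

\begin{example}\label{ex:cross}
Let $(e_i)$ be the unit basis of $\ell^1_N$ and let
$$Z_N:=\{tN^{-1/2}e_i:\ 0\le t\le1,\ 1\le i\le N\}.$$
Then $[Z_N]\le1$. To see this we group the terms by their values, as in the proof of \cite[Theorem 4.5]{HN}. If $y_k=t_kN^{-1/2}e_{i_k}$, then
$$\Big\|\sum_k\ga_ka_ky_k\Big\|_{L^2(\Omega;\ell^1_N)}
\le N^{-1/2}\sum_{i=1}^N\Big(\sum_{k:\,i_k=i}a_k^2\Big)^{1/2}\le\Big(\sum_ka_k^2\Big)^{1/2}.$$
\end{example}

\section{The $\ga$--multiplier problem}\label{sec:multipliers}

Let $(S,\mu)$ be a $\sigma$--finite measure space, $\cH$ a nonzero Hilbert space, and $E$ a nonzero Banach space. For $f\in L^2(S;F)$ define $I_f:L^2(S)\to F$ by $I_fg:=\int_Sgf\,d\mu$. We write $f\in\ga(S;F)$ if $I_f$ is $\ga$--radonifying.

Suppose that $M:S\to\B(E,F)$ has $\ga$--bounded range $\cS$ and is strongly measurable, in the sense that $M(\cdot)x$ is strongly measurable for each $x\in E$. The Kalton--Weis theorem (\cite{KW}, \cite[Theorem 5.2]{N}, \cite[Theorem 9.5.1]{HNVW}) provides a unique bounded operator
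$$\widetilde M:\ga(L^2(S;\cH),E)\to\ga_\infty(L^2(S;\cH),F),\qquad\|\widetilde M\|\le\ga(\cS),$$
which, for $\mu(B)<\infty$, $h\in\cH$ and $x\in E$, sends $(\one_B\otimes h)\otimes x$ to the operator
\begin{equation}\label{eq:tensor}
g\mapsto\int_B(g(s),h)\,M(s)x\,d\mu(s).
\end{equation}

\begin{definition}
Such a function $M$ is a \emph{$\ga$--multiplier} if $\widetilde M$ takes its values in $\ga(L^2(S;\cH),F)$.
\end{definition}

The next observation is standard. It shows in particular that the choice of $\cH$ plays no role.

\begin{lemma}\label{lem:test}
Let $E_0\subseteq E$ have dense span, and let $\mathscr A$ be a family of sets of finite measure whose indicators have dense span in $L^2(S)$. Then $M$ is a $\ga$--multiplier if and only if $\one_BM(\cdot)x\in\ga(S;F)$ for all $B\in\mathscr A$ and $x\in E_0$.
\end{lemma}

\begin{proof}
Let $\|h\|=1$. The operator \eqref{eq:tensor} is the composition of $I_{\one_BM(\cdot)x}$ with the contraction $g\mapsto(g(\cdot),h)$, and its restriction to $L^2(S)\otimes h$ is $I_{\one_BM(\cdot)x}$. So one of these two operators is $\ga$--radonifying exactly when the other is. The tensors in question have dense span in $\ga(L^2(S;\cH),E)$, and $\ga$ is closed in $\ga_\infty$.
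\end{proof}

\begin{theorem}\label{thm:multiplier}
For a Banach space $F$ the following are equivalent:
\begin{enumerate}
\item[(a)] every strongly measurable $M:S\to\B(E,F)$ with $\ga$--bounded range is a $\ga$--multiplier;
\item[(b)] $\mu$ is purely atomic, or $F$ contains no subspace isomorphic to $c_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(b)$\Rightarrow$(a): This direction is known. If $F$ contains no copy of $c_0$, then $\ga_\infty=\ga$. If $B$ is an atom, then $M(\cdot)x$ is almost everywhere constant on $B$, so $I_{\one_BM(\cdot)x}$ has rank at most one. For purely atomic $\mu$ we may therefore apply Lemma~\ref{lem:test} to the family of atoms; compare \cite[Corollary 2.13]{HN}.

(a)$\Rightarrow$(b): Suppose that (b) fails. Let $J:c_0\to F$ be an isomorphic embedding, and let $B$ be a set without atoms such that $0<\mu(B)<\infty$. On $B$ choose functions $\varepsilon_n$ which are independent uniform signs for the measure $\mu/\mu(B)$, and extend them by zero. Put
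$$f(s):=\big(\varepsilon_n(s)/\la_n\big)_{n\ge1}\in c_0 .$$
This function is strongly measurable, and it takes its values in the cube $Q$ of Example~\ref{ex:cube}. Choose $x_0\in E$ and $x^*\in E^*$ of norm one with $\lb x_0,x^*\rb=1$, and let
$$M(s):=x^*\otimes Jf(s).$$
By Proposition~\ref{prop:rankone}, the range of $M$ is $\ga$--bounded.

If $M$ were a $\ga$--multiplier, then $Jf=\one_BM(\cdot)x_0$ would belong to $\ga(S;F)$. The functions $g_n:=\mu(B)^{-1/2}\varepsilon_n$ are orthonormal, and
$$I_fg_n=\mu(B)^{1/2}u_n/\la_n,$$
where $(u_n)$ is the unit basis of $c_0$. Hence $\sum_n\ga_nu_n/\la_n$ would converge almost surely in $c_0$. However, $\sum_n\P(|\ga_n|>\la_n)=\infty$, so almost surely $|\ga_n|>\la_n$ for infinitely many $n$. This is a contradiction.
\end{proof}

The operator $g_n\mapsto u_n/\la_n$ is the one of Linde and Pietsch \cite{LP}, which also appears in \cite[Example 2.17]{HN}. The random variable $f$ is familiar from the central limit theorem in $c_0$ \cite[Chapter 10]{LT}. The point here is that its entire range satisfies \eqref{eq:K}. By Proposition~\ref{prop:rankone}(a), for $E=H$ the counterexample takes its values in a compact uniformly $\ga$--radonifying family.

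\section{Smooth multipliers}\label{sec:smooth}

We now take $S=[0,1]$ with Lebesgue measure and ask how much continuity excludes such examples. By a \emph{modulus} we mean a continuous, nondecreasing, concave function $\om$ on $[0,1]$ with $\om(0)=0$. By monotonicity, the condition
\begin{equation}\label{eq:dini}
\int_0^1\om(t)\,t^{-3/2}\,dt<\infty
\end{equation}
is equivalent to $\sum_{i\ge0}2^{i/2}\om(2^{-i})<\infty$. It is known to imply $\ga$--radonification in every Banach space, as a case of the Besov embeddings of \cite{KNVW}. The next result shows that a $\ga$--bounded range does not allow it to be weakened.

\begin{proposition}\label{prop:curve}
Let $\om$ be a modulus for which \eqref{eq:dini} fails. There is a function $f:[0,1]\to c_0$ such that
\begin{enumerate}
\item[(i)] $\|f(s)-f(t)\|\le2\om(|s-t|)$ for all $s,t\in[0,1]$;
\item[(ii)] $[f([0,1])]<\infty$;
\item[(iii)] $f\notin\ga((a,b);c_0)$ whenever $0\le a<b\le1$.
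\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1} -- For $j\ge0$ let $s_j$ be the slope of the chord of $\om$ over $[2^{-j-1},2^{-j}]$. These slopes are nonnegative and nondecreasing in $j$. Put $d_0:=s_0$ and $d_j:=s_j-s_{j-1}$ for $j\ge1$. The function
$$\widetilde\om(\delta):=\sum_{j\ge0}d_j\min(\delta,2^{-j})$$
vanishes at $0$ and has slope $s_i$ on $(2^{-i-1},2^{-i})$. It therefore agrees with $\om$ at the points $2^{-i}$, and $\widetilde\om\le\om$ by concavity. Summing two geometric series, we obtain
$$\infty=\sum_{i\ge0}2^{i/2}\om(2^{-i})=\sum_{j\ge0}d_j\sum_{i\ge0}2^{i/2}\min(2^{-i},2^{-j})\le6\sum_{j\ge0}2^{-j/2}d_j .$$
Hence the numbers $b_j:=\min(1,2^{-j/2}d_j)$ have infinite sum. Divide the nonnegative integers into consecutive finite blocks $\Lambda_1,\Lambda_2,\dots$ such that
$$1\le\sum_{j\in\Lambda_n}b_j\le2 .$$
Note that $j\ge n-1$ for $j\in\Lambda_n$.

\smallskip
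\emph{Step 2} -- Let $\tau(s):=\max(0,1-|2s-1|)$, and define $\varphi_j:[0,1]\to\ell^1_{2^j}$ by
$$\varphi_j(t):=2^{-j/2}\sum_{i=1}^{2^j}\tau(2^jt-i+1)\,e_i .$$
For each $t$ at most one term is nonzero. Thus $\varphi_j$ takes its values in the set $Z_{2^j}$ of Example~\ref{ex:cross}, and
$$\|\varphi_j(t)\|\le2^{-j/2},\qquad\|\varphi_j(s)-\varphi_j(t)\|\le2\cdot2^{j/2}\min(|s-t|,2^{-j}).$$
Let $F_n$ be the $\ell^1$--sum of the spaces $\ell^1_{2^j}$, $j\in\Lambda_n$, and put $f_n:=(b_j\varphi_j)_{j\in\Lambda_n}$. The triangle inequality gives
$$\sup_t\|f_n(t)\|\le2\cdot2^{-(n-1)/2},\qquad[f_n([0,1])]\le2,$$
and
$$\|f_n(s)-f_n(t)\|\le2\widetilde\om(|s-t|).$$
So $f:=(f_n)_{n\ge1}$ takes its values in $c_0(F_n)$ and satisfies (i). Theorem~\ref{thm:product} gives (ii). Each $\ell^1_N$ embeds isometrically in $\ell^\infty_{2^N}$, so we may regard $c_0(F_n)$ as a closed subspace of $c_0$.

\smallskip
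\emph{Step 3} -- Suppose that $f\in\ga((a,b);c_0)$. Let $(g_k)$ be an orthonormal basis of $L^2(a,b)$. Then $G:=\sum_k\ga_kI_fg_k$ belongs to $L^2(\Omega;c_0(F_n))$. By dominated convergence its components satisfy $\E\|G_n\|\to0$.

The coordinate $(j,i)$ of $G_n$ is a centred Gaussian variable with variance
$$b_j^2\,2^{-j}\int_a^b\tau(2^jt-i+1)^2\,dt .$$
This equals $b_j^24^{-j}/3$ if the $i$--th dyadic interval of length $2^{-j}$ lies in $[a,b]$, which is the case for at least $2^j(b-a)-2$ values of $i$. Since $F_n$ carries the $\ell^1$--norm, for large $n$ we obtain
$$\E\|G_n\|\ge\sqrt{\tfrac{2}{3\pi}}\sum_{j\in\Lambda_n}b_j\,(b-a-2^{1-j})\ge\sqrt{\tfrac{2}{3\pi}}\,(b-a-2^{2-n}).$$
This contradiction proves (iii).
\end{proof}

\begin{theorem}[Sharp modulus of continuity]\label{thm:modulus}
Let $F$ contain a copy of $c_0$. For a modulus $\om$ the following are equivalent:
\begin{enumerate}
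\item[(a)] every $M:[0,1]\to\B(E,F)$ which has $\ga$--bounded range and satisfies $\|M(s)-M(t)\|\le\om(|s-t|)$ is a $\ga$--multiplier;
\item[(b)] condition \eqref{eq:dini} holds.
\end{enumerate}
In particular, H\"older continuity of order $\alpha$ suffices if and only if $\alpha>\frac12$.
\end{theorem}

\begin{proof}
(b)$\Rightarrow$(a): Let $\|x\|\le1$ and $f:=M(\cdot)x$. Each of the $2^j$ normalised Haar functions $g$ of generation $j$ satisfies $\|I_fg\|\le2^{-j/2}\om(2^{-j})$. Hence the expansion $I_f=\sum_gg\otimes I_fg$ over the Haar basis converges absolutely in $\ga(L^2(0,1),F)$. By the ideal property, $\one_Bf\in\ga([0,1];F)$ for all measurable $B$, and Lemma~\ref{lem:test} applies.

(a)$\Rightarrow$(b): If \eqref{eq:dini} fails, take $f$ from Proposition~\ref{prop:curve} and an isomorphic embedding $J:c_0\to F$ of norm $\frac12$. With $x^*$ and $x_0$ as before, $M:=x^*\otimes Jf$ has modulus $\om$. Its range is $\ga$--bounded by Proposition~\ref{prop:rankone}, and $M(\cdot)x_0\notin\ga([0,1];F)$.
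\end{proof}

A $C_0$--semigroup which is $\ga$--bounded on $[0,1]$ is always a $\ga$--multiplier there. Indeed, it has a dense set of Lipschitz orbits, and the Haar argument applies to these. Evolution families behave differently.

\begin{example}
Take $f$ from Proposition~\ref{prop:curve} with $\om(t)=\sqrt t$. On $\R\oplus c_0$, which is isomorphic to $c_0$, define
$$U(t,s)(a,y):=\big(a,\ y+a(f(t)-f(s))\big),\qquad0\le s\le t\le1 .$$
Then $U(t,t)=I$ and $U(t,r)U(r,s)=U(t,s)$. This family is H\"older continuous of order $\frac12$ in operator norm, and it is $\ga$--bounded by Proposition~\ref{prop:rankone}(b). A function in $L^2(0,t;F)$ is stochastically integrable with respect to a Brownian motion $W$ if and only if it belongs to $\ga((0,t);F)$ \cite{NW}. Hence, for $x=(1,0)$, the stochastic convolution
$$\int_0^tU(t,s)x\,dW(s)$$
exists for no $t\in(0,1]$.
\end{example}

\section{Kwapie\'n's decomposition problem}\label{sec:kwapien}

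For a finite sequence $x=(x_i)$ in a Banach space $F$ we write
$$\rho(x):=\E\Big\|\sum_ir_ix_i\Big\|,\qquad g(x):=\E\Big\|\sum_i\ga_ix_i\Big\|,\qquad u(x):=\max_{\eta_i=\pm1}\Big\|\sum_i\eta_ix_i\Big\|,$$
and
$$\kappa_F(x):=\inf\{g(v)+u(w):\ x_i=v_i+w_i,\ v_i,w_i\in F\}.$$
None of these quantities increases when terms are deleted. Kwapie\'n's question is whether $\kappa_F(x)\le L\rho(x)$ with a universal constant $L$.

Let $m_n:=\E\max_{i\le n}|\ga_i|$. There is a universal $c\in(0,\frac12]$ such that $c\la_n\le m_n\le\la_n/c$. For sequences of length $n$, the contraction principle \cite[Chapter 4]{LT} gives
\begin{equation}\label{eq:compare}
\sqrt{2/\pi}\,\rho(x)\le g(x)\le m_n\,\rho(x).
\end{equation}
Our lower bounds for $\kappa_F$ are obtained by trace duality: we exhibit one linear functional which is small on both parts of every decomposition. The following lemma deals with the Gaussian part.

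\begin{lemma}\label{lem:trace}
If $v_1,\dots,v_n\in F$ and $x_1^*,\dots,x_n^*\in F^*$ satisfy $\|x_i^*\|\le1$, then
$$\frac1n\sum_{i=1}^n\lb v_i,x_i^*\rb\le\frac{g(v)}{m_n}.$$
\end{lemma}

\begin{proof}
Let $A_i$ be the event that $|\ga_i|=\max_k|\ga_k|$. Up to null sets these events form a partition, so $\xi:=\sum_i\one_{A_i}\operatorname{sgn}(\ga_i)x_i^*$ has norm at most one almost surely. By symmetry, $\E(\one_{A_i}\operatorname{sgn}(\ga_i)\ga_k)$ equals $0$ for $k\ne i$ and $m_n/n$ for $k=i$. Therefore
$$g(v)\ge\E\Big\lb\sum_k\ga_kv_k,\xi\Big\rb=\frac{m_n}n\sum_i\lb v_i,x_i^*\rb .\qedhere$$
\end{proof}

For $n$ a power of $2$, let $W=(W_{ji})$ be the $n\times n$ Walsh matrix, so that $W_{ji}=\pm1$ and $W^TW=nI$. Let $X_n$ be $\R^n$ with the norm
$$\|a\|_{X_n}:=\max\Big\{\|a\|_\infty,\ \frac{\|Wa\|_\infty}{\la_n\sqrt n}\Big\}.$$
This space is isometric to a subspace of $\ell^\infty_{2n}$.

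\begin{theorem}\label{thm:kwapien}
The unit basis $e=(e_i)_{i=1}^n$ of $X_n$ satisfies
$$\rho(e)\le C_1,\qquad\kappa_{X_n}(e)\ge c\la_n,$$
where $C_1$ is a universal constant. Consequently, the least constant $L_n$ such that $\kappa_F(x)\le L_n\rho(x)$ for all Banach spaces $F$ and all sequences of length $n\ge2$ is of order $\sqrt{\log n}$.
\end{theorem}

\begin{proof}
The vectors $y_i:=We_i/\la_n$, extended by zeros, belong to the cube $Q$ of Example~\ref{ex:cube}. By \eqref{eq:compare} and \eqref{eq:K},
$$\rho(e)\le1+\E\Big\|\sum_{i=1}^nr_in^{-1/2}y_i\Big\|_\infty\le1+\sqrt{\pi/2}\,[Q]=:C_1 .$$

Let $e_i=v_i+w_i$ in $X_n$. Lemma~\ref{lem:trace}, applied to the coordinate functionals, gives
$$\frac1n\sum_i(v_i)_i\le\frac{g(v)}{c\la_n}.$$
To estimate the other part, fix $j$ and use the signs $\eta_i=W_{ji}$. The definition of the norm gives
$$\sum_iW_{ji}\,(Ww_i)_j\le\la_n\sqrt n\,u(w).$$
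We sum this over $j$. Since $W^TW=nI$, the left-hand sides add up to $n\sum_i(w_i)_i$. Using $\la_n^2\le2\sqrt n$ we find
$$\frac1n\sum_i(w_i)_i\le\frac{\la_n}{\sqrt n}\,u(w)\le\frac{u(w)}{c\la_n}.$$
As $(v_i)_i+(w_i)_i=1$, adding the two estimates yields $g(v)+u(w)\ge c\la_n$.

For general $n$, use the largest power of $2$ not exceeding $n$ and append zero vectors. The upper bound $L_n\le m_n$ follows from \eqref{eq:compare} by taking $w=0$.
\end{proof}

In the larger space $\ell^\infty_{2n}$ the two halves of the norm provide a good decomposition of these vectors, in accordance with \cite{BL}. The theorem shows that no such decomposition can be found in their linear span.

We turn to infinite series. Let us say that $\sum_ir_ix_i$ \emph{splits in $F$} if $x_i=v_i+w_i$ with $v_i,w_i\in F$, where $\sum_i\ga_iv_i$ converges almost surely and $\sum_iw_i$ converges unconditionally. Almost surely convergent Gaussian series converge in $L^1$. So for a series which splits in $F$,
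\begin{equation}\label{eq:split}
\sup\big\{\kappa_F((x_i)_{i\in\Lambda}):\ \Lambda\text{ finite}\big\}<\infty .
\end{equation}
We shall also use that a Rademacher series converges in $L^1$, and hence almost surely, if it consists of consecutive finite blocks whose values of $\rho$ are summable.

\begin{theorem}\label{thm:cotype}
For a Banach space $F$ the following are equivalent:
\begin{enumerate}
\item[(a)] for every closed subspace $G$ of $F$, every almost surely convergent Rademacher series in $G$ splits in $G$;
\item[(b)] $F$ has finite cotype.
\end{enumerate}
\end{theorem}

\begin{proof}
We use two results of Maurey and Pisier \cite{MP}. In a space of finite cotype, $\sum_i\ga_ix_i$ converges almost surely whenever $\sum_ir_ix_i$ does. A space without finite cotype contains $2$--isomorphic copies of $\ell^\infty_m$ for all $m$. The first result gives (b)$\Rightarrow$(a), with $w_i=0$.

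Suppose that $F$ does not have finite cotype. The same is then true for its closed subspaces of finite codimension. Choose powers of two $n_k$ with $\la_{n_k}\ge k^3$, and $\delta_k>0$ with $\prod_k(1+\delta_k)\le2$. Following Mazur's construction of basic sequences, we choose inductively operators $J_k:X_{n_k}\to F$, with ranges $Y_k$, such that $\|a\|\le\|J_ka\|\le2\|a\|$ and
$$\|y\|\le(1+\delta_k)\|y+z\|,\qquad y\in Y_1+\dots+Y_{k-1},\ z\in Y_k .$$
This is possible because the last inequality holds for all $z$ in a suitable closed subspace of finite codimension. On the closed span $G$ of the $Y_k$, the natural projections onto the $Y_k$ have norm at most $4$.

Consider the series whose $k$--th block is $x^{(k)}:=(k^{-2}J_ke_i)_{i\le n_k}$. By Theorem~\ref{thm:kwapien} we have $\rho(x^{(k)})\le2C_1k^{-2}$, so the series converges almost surely. Projecting an arbitrary decomposition of $x^{(k)}$ onto $Y_k$ shows that
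$$\kappa_G(x^{(k)})\ge\tfrac14k^{-2}\kappa_{X_{n_k}}(e)\ge\tfrac14ck .$$
Thus \eqref{eq:split} fails in $G$.
\end{proof}

The spaces $X_n$ were made for the purpose. Our last result shows that the decomposition also fails in a classical space. Let $e_{ij}$ denote the matrix units on $\ell^2$.

\begin{theorem}[Matrices with independent entries]\label{thm:matrix}
There is a real matrix $(a_{ij})_{i,j\ge1}$ such that $\sum_{i,j}r_{ij}a_{ij}e_{ij}$ converges almost surely in the space of compact operators on $\ell^2$, but does not split in $\B(\ell^2)$.
\end{theorem}

The use of many independent diagonal blocks goes back to Seginer \cite{S}; see \cite{LS} for further results on norms of Rademacher matrices. The upper bound in the proof combines a net argument in the manner of Kahn and Szemer\'edi \cite{FKS} with the separation of the largest coefficients of a Rademacher sum, as in \cite{MS}.

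\begin{proof}
Let $q$ be a prime. We index rows by the $q^2$ points $P$ of the plane over the field with $q$ elements, and columns by the $q^2$ non-vertical lines $\ell$. Let $I$ be the set of the $q^3$ pairs $(P,\ell)$ with $P\in\ell$. Each row and each column contains $q$ elements of $I$, and two distinct rows share at most one column.

Place $N:=3^{q^2}$ copies of this pattern along the diagonal of a matrix on $\ell^2$. Let $x=(x_{k,\iota})_{k\le N,\,\iota\in I}$ be the corresponding sequence of $n=Nq^3$ matrix units. We claim that
\begin{equation}\label{eq:claim}
\rho(x)\le15\,q^{3/4},\qquad\kappa_{\B(\ell^2)}(x)\ge cq .
\end{equation}

\smallskip
\emph{Step 1} -- Let $B\subseteq I$ have $m$ elements, and let $A$ be its $0$--$1$ matrix. The diagonal entries of $AA^T$ are the row sums of $A$, so their squares add up to at most $qm$. The off-diagonal entries are $0$ or $1$. Their sum is at most the sum of the squared column sums of $A$, hence at most $qm$. Estimating the norm of $AA^T$ by its Hilbert--Schmidt norm, we get
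$$\|A\|\le(2qm)^{1/4}.$$

Fix unit vectors $s,t\in\R^{q^2}$, and let $z_1\ge z_2\ge\cdots$ be the numbers $|s_Pt_\ell|$, $(P,\ell)\in I$, in decreasing order. The preceding bound gives $z_1+\dots+z_m\le(2qm)^{1/4}$, and so $z_m\le(2q)^{1/4}m^{-3/4}$. With $D:=(2q^3)^{1/4}$ it follows that
$$\sum_{m\le q^2}z_m\le D,\qquad\sum_{m>q^2}z_m^2\le\frac{2(2q)^{1/2}}{q}=\frac{2D^2}{q^2}.$$
Let $R_k$ be the $k$--th diagonal block of $\sum r_{k,\iota}x_{k,\iota}$. We have shown that
$$(R_kt,s)\le D+\zeta_{k,s,t},$$
where $\zeta_{k,s,t}$ is a scalar Rademacher sum of variance at most $2D^2/q^2$.

\smallskip
\emph{Step 2} -- The unit sphere of $\R^{q^2}$ has a $\frac14$--net with at most $9^{q^2}$ points, and $\|R_k\|\le2\max(R_kt,s)$, the maximum being taken over $s,t$ in the net \cite[Sections 4.2 and 4.4]{V}. There are at most $243^{q^2}$ triples $(k,s,t)$. The expected maximum of $m$ Rademacher sums of variance at most $\sigma^2$ is at most $\sigma\sqrt{2\log m}$. Hence
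$$\rho(x)=\E\max_{k\le N}\|R_k\|\le2\big(D+2D\sqrt{\log243}\,\big)\le12D\le15\,q^{3/4}.$$

\smallskip
\emph{Step 3} -- Let $x_{k,\iota}=v_{k,\iota}+w_{k,\iota}$ in $\B(\ell^2)$, and let $x_{k,\iota}^*$ be the functional which reads off the entry at the position of $x_{k,\iota}$. Since $\la_n\ge q$, Lemma~\ref{lem:trace} gives
$$\frac1n\sum_{k,\iota}\lb v_{k,\iota},x_{k,\iota}^*\rb\le\frac{g(v)}{cq}.$$
Next fix $k$, and let $\alpha=(\alpha_P)$ and $\beta=(\beta_\ell)$ be vectors of signs, supported on the rows and the columns of the $k$--th block. Both have norm $q$, so
$$\sum_{\iota=(P,\ell)\in I}\alpha_P\beta_\ell\,(w_{k,\iota}\beta,\alpha)\le q^2u(w).$$
Averaging over all $\alpha$ and $\beta$ turns the left-hand side into $\sum_\iota\lb w_{k,\iota},x_{k,\iota}^*\rb$. Summing over $k$, we obtain
$$\frac1n\sum_{k,\iota}\lb w_{k,\iota},x_{k,\iota}^*\rb\le\frac{u(w)}q .$$
The two averages add up to $1$, so $g(v)+u(w)\ge cq$. This proves \eqref{eq:claim}.

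\smallskip
\emph{Step 4} -- Choose primes $q_j\ge2^j$. Place the corresponding patterns one after another along the diagonal, and give the entries of the $j$--th pattern the value $q_j^{-7/8}$. By \eqref{eq:claim}, the $j$--th block of the resulting series has $\rho\le15\,q_j^{-1/8}$, which is summable, and $\kappa_{\B(\ell^2)}\ge cq_j^{1/8}$, which is unbounded. The series therefore converges almost surely in operator norm and violates \eqref{eq:split}.
\end{proof}

Theorem~\ref{thm:cotype} determines the spaces in which splitting holds hereditarily. We do not have a description of the individual spaces in which it holds, and in particular we do not know whether it holds in every Banach lattice.

\end{document}
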